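\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[The Mahler measure of Fekete polynomials]{A four-point inequality and the Mahler measure of Fekete polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Klurman, Lamzouri and Munsch that the Mahler measure of the Fekete polynomial $F_p$ satisfies $M_0(F_p)\sim k_0\sqrt p$. The logarithmic singularities are controlled by one partial fraction identity at four points, and no theory of convergence of random processes is needed. The proof also gives the relative error $O((\log p)^{-1/8})$. The same lemmas recover the limiting distribution and the $L_q$ norms of $F_p$.
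\end{abstract}

\maketitle

\section{Introduction}

The size of polynomials with coefficients $\pm1$ on the unit circle has been studied since the work of Erd\H{o}s and Littlewood, and the Legendre symbol supplies one of the basic examples. Let $p$ be an odd prime and write $\chi(n)=\left(\frac np\right)$. The Fekete polynomial is
$$F_p(z):=\sum_{n=1}^{p-1}\chi(n)z^n.$$
Put $e(t):=e^{2\pi it}$ and $\zeta_p:=e(1/p)$. The values of $F_p$ at the $p$-th roots of unity are Gauss sums:
\begin{equation}\label{gauss}
F_p(\zeta_p^{\ell})=\chi(\ell)F_p(\zeta_p)\quad(\ell\in\Z),\qquad |F_p(\zeta_p)|=\sqrt p.
\end{equation}
Its behaviour between these points was investigated by Montgomery \cite{Mont} and by Conrey, Granville, Poonen and Soundararajan \cite{CGPS}.

\subsection{The Mahler measure of Fekete polynomials}
The Mahler measure of a polynomial $P$ is
$$M_0(P):=\exp\left(\int_0^1\log|P(e(t))|\,dt\right).$$
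Erd\'elyi and Lubinsky \cite{EL} showed that $M_0(F_p)\ge(\frac12-o(1))\sqrt p$, and Erd\'elyi \cite{Erd} replaced $\frac12$ by a slightly larger constant. Klurman, Lamzouri and Munsch \cite{KLM} then found the asymptotic formula. It involves the random function
$$G_{\X}(t):=\sum_{m\in\Z}\frac{e(t)-1}{2\pi i(m-t)}\X(m),\qquad t\in[0,1],$$
where the $\X(m)$ are independent and uniformly distributed on $\{\pm1\}$. Our purpose is to give a simpler proof of their theorem, which comes with an error term.

\begin{thm}\label{main}
We have
$$\frac{M_0(F_p)}{\sqrt p}=k_0+O\big((\log p)^{-1/8}\big),\qquad k_0:=\exp\left(\int_0^1\ex\log|G_{\X}(t)|\,dt\right).$$
The integral converges absolutely, and $k_0$ is effectively computable.
\end{thm}

\begin{rem}
Without the error term this is \cite[Theorem 1.1]{KLM}, where the exponential is missing from the formula for $k_0$ in the arXiv version. The decimal value $k_0=0.74083\dots$ reported there comes from a numerical calculation, which we have not repeated.
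\end{rem}

The method of \cite{KLM} was extended to Turyn polynomials by Mossinghoff \cite{Mos}, and to incomplete character sums by Bober, Klurman and Shala \cite{BKS}. We compare it with ours in Section \ref{plan}.

\subsection{$L_q$ norms and distribution of values}
For $q>0$ let $M_q(P):=(\int_0^1|P(e(t))|^qdt)^{1/q}$. G\"unther and Schmidt \cite{GS} determined the limit of $M_q(F_p)/\sqrt p$ for even integers $q$. The general case and the limiting distribution are the other results of \cite{KLM}. We do not need them for Theorem \ref{main}, but they follow quickly from the same lemmas.

\begin{thm}[Klurman, Lamzouri and Munsch]\label{dist}
Let $k$ be uniform on $\{0,\dots,p-1\}$, and let $\theta$ be uniform on $[0,1]$ and independent of $k$ and $\X$. As $p\to\infty$:
\begin{enumerate}
\item the process $t\mapsto F_p(e(\frac{k+t}p))/F_p(\zeta_p)$ converges in law to $G_{\X}$ in $C[0,1]$;
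\item $\pr\big(F_p(e(\theta))/F_p(\zeta_p)\in U\big)\to\pr(G_{\X}(\theta)\in U)$ for each axis-parallel rectangle $U\subset\mathbb C$;
\item $M_q(F_p)/\sqrt p\to(\ex|G_{\X}(\theta)|^q)^{1/q}$ for each $0<q<\infty$.
\end{enumerate}
\end{thm}

\section{Plan of attack}\label{plan}

The arguments in \cite{KLM,Mos,BKS} have two stages. The first proves convergence in law in $C[0,1]$, by computing all mixed moments, verifying Kolmogorov's tightness criterion and applying Prokhorov's theorem. The second cuts off the logarithm and then removes the cutoff. For this, \cite{KLM} bounds a first or a second derivative from below in six cases, and treats the ends of the interval separately. In \cite{BKS} there is a general result on differential operators, applied on a covering of the interval.

We use neither convergence in law nor a cutoff. Up to an explicit factor, on each arc between $p$-th roots of unity $F_p$ is exactly a series
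$$H_a(t)=\sum_{m\in\Z}\frac{a(m)}{m-t}$$
with coefficients in $\{0,\pm1\}$. A partial fraction identity shows that $H_a$ cannot be small at four well-separated points. This leads at once to the deterministic inequality
\begin{equation}\label{planineq}
\int_0^1\big|\log|H_a(t)|-\log|H_b(t)|\big|\,dt\ll\|H_a-H_b\|_\infty^{1/4}.
\end{equation}
By \eqref{planineq} and a variance bound, we may discard the coefficients with $|m|>J$ at an average cost of $O(J^{-1/8})$. What remains is a function of $2J+1$ consecutive Legendre symbols, and these are equidistributed. Sections \ref{prep}--\ref{mahler} contain the whole proof.

Several ingredients are borrowed. Averaging over the arcs and modelling the shifted symbols by independent signs come from \cite{CGPS,KLM}. The exact series is stated in \cite{BKS}, where it is traced to \cite{Mont}; truncation of that series is also used in \cite{BKS}. The idea that the nearest poles dominate underlies the derivative bounds of \cite{KLM}. Estimating sublevel sets by interpolation at separated points is a standard device, see \cite{CCW}. The new steps are the identity \eqref{four}, which treats all sign patterns together, and the use of \eqref{planineq} in place of the two stages above.

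As in \cite{KLM}, the equidistribution comes from Weil's bound \cite[Corollary 11.24]{IK}: if $r\ge1$ and $m_1,\dots,m_r$ are distinct modulo $p$, then
\begin{equation}\label{weil}
\Big|\frac1p\sum_{k=0}^{p-1}\chi(k+m_1)\cdots\chi(k+m_r)\Big|\le\frac r{\sqrt p}.
\end{equation}
The optional Section \ref{noweil} shows that even this can be replaced by the Cauchy--Schwarz inequality, if no error term is wanted.

\section{Preparatory results}\label{prep}

Call a sequence $a:\Z\to\{0,\pm1\}$ \emph{admissible} if $a(0)$ and $a(1)$ are not both zero and the two series $\sum_{m\ge1}a(\pm m)/m$ converge. For such $a$ and $0<t<1$ put
$$H_a(t):=\sum_{m\in\Z}\frac{a(m)}{m-t},\qquad G_a(t):=\frac{e(t)-1}{2\pi i}H_a(t).$$
For $|m|\ge2$ we have $|\frac1{m-t}-\frac1m|\le\frac1{|m|(|m|-1)}$. Hence the series converges uniformly, and $G_a$ extends continuously to $[0,1]$. For an integer $J\ge1$, let $a^J$ be the admissible sequence which equals $a$ for $|m|\le J$ and vanishes elsewhere. The same estimate gives
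\begin{equation}\label{dettail}
\|H_a-H_{a^J}\|_\infty\le\Big|\sum_{|m|>J}\frac{a(m)}m\Big|+\frac2J,
\end{equation}
where $\|\cdot\|_\infty$ is the supremum over $(0,1)$.

We shall compare $\X$ with the random sequence
$$\X_p(m):=-\chi(k+m),\qquad k\text{ uniform on }\{0,\dots,p-1\}.$$
The sequence $\X$ is almost surely admissible, since $\sum m^{-2}<\infty$. The sequence $\X_p$ is admissible for every $k$, since it is periodic with mean zero and has no two consecutive zeros.

\begin{lem}\label{exact}
For every $k$ and $0<t<1$ we have $F_p(e(\frac{k+t}p))=F_p(\zeta_p)\,G_{\X_p}(t)$.
\end{lem}

\begin{proof}
The Fourier expansion of $u\mapsto e(tu)$ on $0<u<1$ is
$$e(tu)=\frac{e(t)-1}{2\pi i}\sum_{m\in\Z}\frac{e(mu)}{t-m}.$$
Take $u=n/p$, multiply by $\chi(n)e(kn/p)$, sum over $1\le n\le p-1$ and use \eqref{gauss}.
\end{proof}

\section{Comparison with the random process}\label{compare}

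\subsection{The central coefficients}
The following consequence of \eqref{weil} is classical.

\begin{lem}\label{patterns}
If $2J+1\le p$, then
$$\sum_a\big|\pr(\X_p^J=a)-\pr(\X^J=a)\big|\ll\frac{J4^J}{\sqrt p},$$
where $a$ runs over the admissible sequences supported on $[-J,J]$.
\end{lem}

\begin{proof}
Let $N=2J+1$. Only $N$ values of $k$ give $\X_p$ a zero in $[-J,J]$, so the sequences $a$ with such a zero contribute $N/p$. If $a$ is one of the other $2^N$ sequences, then
$$2^{-N}\prod_{|m|\le J}\big(1+a(m)\X_p(m)\big)$$
lies in $[0,1]$, and it is the indicator of the event $\X_p^J=a$ apart from those $N$ values of $k$. Expanding the product and using \eqref{weil} gives $\pr(\X_p^J=a)=2^{-N}+O(N/\sqrt p)$.
\end{proof}

\subsection{The tails}

\begin{lem}\label{tail}
For $\Y=\X$ or $\Y=\X_p$, and all $J\ge1$, we have
$$\ex\|H_{\Y}-H_{\Y^J}\|_\infty\le6/\sqrt J.$$
\end{lem}

\begin{proof}
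A sum of $n$ consecutive terms of $\Y$ has second moment at most $n$. This is clear for $\X$. For $\X_p$, first delete complete periods. The remaining terms have negative correlations, because for $p\nmid h$
$$\sum_{k\in\F_p}\chi(k)\chi(k+h)=\sum_{k\in\F_p^\times}\chi(1+h/k)=-1.$$
Thus $S_n:=\sum_{J<m\le n}\Y(m)$ satisfies $\ex|S_n|\le\sqrt n$. Since $S_n/n\to0$ almost surely, partial summation gives
$$\ex\Big|\sum_{m>J}\frac{\Y(m)}m\Big|=\ex\Big|\sum_{n>J}\frac{S_n}{n(n+1)}\Big|\le\sum_{n>J}n^{-3/2}\le\frac2{\sqrt J}.$$
The sum over $m<-J$ obeys the same bound. Now apply \eqref{dettail}.
\end{proof}

\section{The Mahler measure: Proof of Theorem \ref{main}}\label{mahler}

The next lemma is the heart of the proof.

\begin{lem}\label{small}
For every admissible $a$ and every $\varepsilon>0$, the set of $t\in(0,1)$ with $|H_a(t)|\le\varepsilon$ has measure at most $18\varepsilon^{1/3}$.
\end{lem}

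\begin{proof}
Replacing $a(m)$ by $a(1-m)$ turns $H_a(t)$ into $-H_a(1-t)$, so we may assume that $a(1)\ne0$. For distinct $t_1,\dots,t_4\in(0,1)$ we have the partial fraction expansion
$$\frac{m(m+1)}{\prod_{j}(m-t_j)}=\sum_{j=1}^4\frac{w_j}{m-t_j},\qquad w_j:=\frac{t_j(t_j+1)}{\prod_{i\ne j}(t_j-t_i)}.$$
Multiplying by $a(m)$ and summing over $m$, we obtain
\begin{equation}\label{four}
\sum_{j=1}^4w_jH_a(t_j)=\sum_{m\in\Z}\frac{a(m)\,m(m+1)}{\prod_j(m-t_j)}.
\end{equation}
The terms $m=0$ and $m=-1$ vanish, and $|m-t_j|\ge|m|(1-t_j)$ for $|m|\ge2$. So the term $m=1$ outweighs all the others:
\begin{equation}\label{fourineq}
\Big|\sum_{j=1}^4w_jH_a(t_j)\Big|\ge\frac1{\prod_j(1-t_j)}\Big(2-\sum_{|m|\ge2}\frac{m(m+1)}{m^4}\Big)\ge4-\frac{\pi^2}3>\frac12.
\end{equation}

Suppose that the set in the lemma has measure $\mu>0$. Three intervals of length $2\mu/7$ cannot cover it, so we can choose in it, one after another, four points $t_j$ at mutual distances at least $\mu/7$. Then $|w_j|\le2(7/\mu)^3$, and \eqref{fourineq} gives $\frac12<8\varepsilon(7/\mu)^3$. Hence $\mu\le18\varepsilon^{1/3}$.
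\end{proof}

\begin{cor}\label{holder}
For all admissible $a$ and $b$,
$$\int_0^1\big|\log|H_a(t)|-\log|H_b(t)|\big|\,dt\le440\,\|H_a-H_b\|_\infty^{1/4}.$$
\end{cor}

\begin{proof}
Lemma \ref{small} gives $\int_0^1|H_a|^{-1/4}dt\le1+18\int_1^\infty y^{-4/3}dy=55$, and likewise for $b$. Since $\log(1+u)\le4u^{1/4}$ for $u\ge0$, we have for $x,y>0$
$$|\log x-\log y|=\log\Big(1+\frac{|x-y|}{\min(x,y)}\Big)\le4|x-y|^{1/4}\big(x^{-1/4}+y^{-1/4}\big).$$
Take $x=|H_a(t)|$ and $y=|H_b(t)|$, and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Y=\X$ or $\X_p$. Corollary \ref{holder}, Lemma \ref{tail} and Jensen's inequality give
\begin{equation}\label{trunc}
\ex\int_0^1\big|\log|H_{\Y}(t)|-\log|H_{\Y^J}(t)|\big|\,dt\le440\,(6/\sqrt J)^{1/4}\le700J^{-1/8}.
\end{equation}
As $H_{\Y^J}$ ranges over finitely many nonzero rational functions, this shows in particular that $\ex\int_0^1|\log|H_{\Y}||\,dt<\infty$.

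Put $L(a):=\int_0^1\log|H_a(t)|\,dt$, and recall that $\int_0^1\log|e(t)-1|\,dt=0$. Cutting the circle into $p$ arcs and using Lemma \ref{exact}, we find
$$\log\frac{M_0(F_p)}{\sqrt p}=\ex L(\X_p)-\log2\pi,\qquad\text{while}\qquad\log k_0=\ex L(\X)-\log2\pi.$$
By \eqref{trunc} we may replace $\X_p$ and $\X$ here by $\X_p^J$ and $\X^J$, with error $O(J^{-1/8})$. For every admissible $a$ we have $\|H_{a^J}-H_{a^1}\|_\infty\le2J$, and there are finitely many possibilities for $a^1$, so Corollary \ref{holder} gives $|L(a^J)|\ll J$. Lemma \ref{patterns} therefore yields
$$\Big|\log\frac{M_0(F_p)}{\sqrt p}-\log k_0\Big|\ll J^{-1/8}+\frac{J^24^J}{\sqrt p}.$$
Choose $J=\lceil\frac14\log p\rceil$. Then $4^J\ll p^{0.35}$, and the asymptotic formula follows.

Finally, \eqref{trunc} shows that for every $J\ge1$
$$\bigg|\log(2\pi k_0)-\frac1{2^{2J+1}}\sum_{\delta_{-J},\dots,\delta_J=\pm1}\int_0^1\log\Big|\sum_{|m|\le J}\frac{\delta_m}{m-t}\Big|\,dt\bigg|\le700J^{-1/8}.$$
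Each integral can be evaluated to any accuracy by factoring the rational function, so $k_0$ is effectively computable.
\end{proof}

\section{$L_q$ norms and distribution of values: Proof of Theorem \ref{dist}}

By Lemma \ref{exact}, the process in (1) is $G_{\X_p}$, and $F_p(e(\theta))/F_p(\zeta_p)$ has the same law as $G_{\X_p}(\theta)$.

\begin{proof}[Proof of (1)]
By the portmanteau theorem it suffices to test against bounded Lipschitz functions $\varphi$ on $C[0,1]$. Since $\|G_a-G_b\|_\infty\le\|H_a-H_b\|_\infty$, Lemmas \ref{patterns} and \ref{tail} give
$$|\ex\varphi(G_{\X_p})-\ex\varphi(G_{\X})|\ll_\varphi J^{-1/2}+J4^J/\sqrt p.$$
Let $p\to\infty$ and then $J\to\infty$.
\end{proof}

\begin{proof}[Proof of (2)]
By (1), $G_{\X_p}(\theta)$ converges in law to $G_{\X}(\theta)$. For admissible $a$, the real and imaginary parts of $2\pi G_a(t)$ are $\sin(2\pi t)H_a(t)$ and $(1-\cos2\pi t)H_a(t)$. Both are real-analytic on $(0,1)$ and not identically zero. The first vanishes at $t=\frac12$ and the second tends to $0$ as $t\to0$, so neither is constant. Their level sets thus have measure zero. Hence $\pr(G_{\X}(\theta)\in\partial U)=0$, which proves (2).
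\end{proof}

\begin{proof}[Proof of (3)]
Given the convergence in law, it suffices to bound each even moment of $|G_{\X_p}(\theta)|$ independently of $p$. By \eqref{dettail} with $J=1$, and partial summation over $|m|>p/2$,
$$\|G_{\X_p}\|_\infty\le|T(\X_p)|+O(1),\qquad T(a):=\sum_{2\le|m|<p/2}\frac{a(m)}m.$$
For any $m_1,\dots,m_{2n}$ in this range, \eqref{weil} gives $\ex\prod_i\X_p(m_i)=\ex\prod_i\X(m_i)+O_n(p^{-1/2})$. Therefore
$$\ex\,T(\X_p)^{2n}=\ex\,T(\X)^{2n}+O_n\big((\log p)^{2n}/\sqrt p\big),$$
and this is $O_n(1)$ by Khintchine's inequality.
\end{proof}

\section{A complement: avoiding Weil's bound}\label{noweil}

The proofs above are complete. If one lets $p\to\infty$ before $J\to\infty$, then everything except the error term in Theorem \ref{main} needs only the following weak form of \eqref{weil}. Below, $\ex_x$ denotes the average over $x\in\F_p$, and similarly for vectors.

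\begin{pro}\label{weak}
For each $r\ge1$ there is $\eta_r>0$ such that, for all distinct $m_1,\dots,m_r\in\F_p$,
$$\ex_x\,\chi(x+m_1)\cdots\chi(x+m_r)\ll_rp^{-\eta_r}.$$
\end{pro}

Such bounds go back to Davenport \cite{Dav}, and we claim no priority for the proof below. It uses repeated Cauchy--Schwarz in the manner of Gowers \cite{Gow}. Its last two steps are a finite version of Furstenberg's argument \cite{Fur} that weak mixing implies weak mixing of all orders.

\begin{proof}
Write $\Delta_df(z):=f(z+d)\overline{f(z)}$. Let $m_1,\dots,m_s\in\F_p$ be arbitrary and put $d_i:=(-m_i,1)$. For $f:\F_p^2\to\mathbb C$ and $b_i:\F_p\to\mathbb C$ with $|b_i|\le1$, we have
\begin{equation}\label{CS}
\Big|\ex_{u,v}f(u,v)\prod_{i=1}^sb_i(u+m_iv)\Big|^{2^s}\le\ex_{h\in\F_p^s}\ex_v\big|\ex_u\Delta_{h_1d_1}\cdots\Delta_{h_sd_s}f(u,v)\big|.
\end{equation}
This is trivial for $s=0$. For $s\ge1$, let $\Phi:=f\prod_{i<s}b_i(u+m_iv)$. The remaining factor is constant along lines in direction $d_s$. So by Cauchy--Schwarz the squared modulus of the average on the left is at most $\ex_{h_s}\ex_{u,v}\Delta_{h_sd_s}\Phi$. The function $\Delta_{h_sd_s}\Phi$ has the same shape as $\Phi$, with $\Delta_{h_sd_s}f$ in place of $f$. Thus \eqref{CS} follows by Jensen's inequality and induction.

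\smallskip
\emph{Step 1: nonzero frequencies.} Let $g(x)=\prod_{i=1}^s\chi(x+m_i)$ with $s\ge1$, repetitions being allowed, and let $\widehat g(\xi):=\ex_x\,g(x)e(\xi x/p)$. Write $\bar v$ for the inverse of $v$ in $\F_p$, with $\bar0=0$. Substituting $x=u\bar v$ gives
\begin{equation}\label{homog}
\Big(1-\frac1p\Big)\widehat g(\xi)=\ex_{u,v}\,\chi(v)^se(\xi u\bar v/p)\prod_{i=1}^s\chi(u+m_iv).
\end{equation}
Suppose $\xi\ne0$, and apply \eqref{CS} with $f(u,v)=\chi(v)^se(\xi u\bar v/p)$. The differenced function vanishes if $v+\omega\cdot h=0$ for some $\omega\in\{0,1\}^s$. Otherwise, as a function of $u$, it is a unimodular constant times $e(\xi uR_h(v)/p)$, where
$$R_h(v):=\sum_{\omega\in\{0,1\}^s}\frac{(-1)^{s-\omega_1-\dots-\omega_s}}{v+\omega\cdot h}.$$
Its average over $u$ is then zero unless $R_h(v)=0$. For all but a proportion at most $2^s/p$ of the vectors $h$, we have $\omega\cdot h\ne0$ for every $\omega\ne0$. In that case the rational function $R_h$ has a pole at $0$, so it is nonzero and has fewer than $2^s$ roots. The right side of \eqref{CS} is therefore at most $2^{s+1}/p$, and
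\begin{equation}\label{fourier}
\widehat g(\xi)\ll_sp^{-1/2^s}\qquad(\xi\ne0).
\end{equation}

\smallskip
\emph{Step 2: the zero frequency on average.} For $h\in\F_p^s$ let $g_h:=\Delta_{h_1}\cdots\Delta_{h_s}\chi$, a product of $2^s$ shifts of $\chi$, and put $c_s:=\ex_h|\widehat{g_h}(0)|^2$. Then $c_0=0$, and Parseval's identity gives
$$c_{s+1}=\ex_h\ex_y\big|\ex_x\,g_h(x+y)g_h(x)\big|^2=\ex_h\sum_\xi|\widehat{g_h}(\xi)|^4\le c_s+\max_{h,\ \xi\ne0}|\widehat{g_h}(\xi)|^2.$$
By \eqref{fourier} and induction, $c_s\ll_sp^{-\kappa_s}$ for some $\kappa_s>0$.

\smallskip
\emph{Step 3: conclusion.} Let $m_1,\dots,m_r$ be distinct, and take $s=r$ and $\xi=0$ in \eqref{homog}. Apply \eqref{CS} to the first $r-1$ factors, with $f(u,v)=\chi(v)^r\chi(u+m_rv)$. The inner average over $u$ has modulus at most $|\widehat{g_{h'}}(0)|$, where $h_i'=(m_r-m_i)h_i$. Since $h\mapsto h'$ is a bijection of $\F_p^{r-1}$, we get
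$$\big|(1-1/p)\,\widehat g(0)\big|^{2^{r-1}}\le c_{r-1}^{1/2},$$
and Step 2 completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} J.~W. Bober, O.~Klurman, and B.~Shala. Distribution of mixed character sums and extremal problems for Littlewood polynomials. arXiv:2510.06161, 2025.

\bibitem{CCW} A.~Carbery, M.~Christ, and J.~Wright. Multidimensional van der Corput and sublevel set estimates. {\em J. Amer. Math. Soc.}, 12(4):981--1015, 1999.

\bibitem{CGPS} B.~Conrey, A.~Granville, B.~Poonen, and K.~Soundararajan. Zeros of Fekete polynomials. {\em Ann. Inst. Fourier (Grenoble)}, 50(3):865--889, 2000.

\bibitem{Dav} H.~Davenport. On character sums in finite fields. {\em Acta Math.}, 71:99--121, 1939.

\bibitem{Erd} T.~Erd\'elyi. Improved lower bound for the Mahler measure of the Fekete polynomials. {\em Constr. Approx.}, 48(2):283--299, 2018.

\bibitem{EL} T.~Erd\'elyi and D.~S. Lubinsky. Large sieve inequalities via subharmonic methods and the Mahler measure of the Fekete polynomials. {\em Canad. J. Math.}, 59(4):730--741, 2007.

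\bibitem{Fur} H.~Furstenberg. Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions. {\em J. Analyse Math.}, 31:204--256, 1977.

\bibitem{Gow} W.~T. Gowers. A new proof of Szemer\'edi's theorem. {\em Geom. Funct. Anal.}, 11(3):465--588, 2001.

\bibitem{GS} C.~G\"unther and K.-U. Schmidt. $L^q$ norms of Fekete and related polynomials. {\em Canad. J. Math.}, 69(4):807--825, 2017.

\bibitem{IK} H.~Iwaniec and E.~Kowalski. {\em Analytic number theory}. Amer. Math. Soc. Colloq. Publ. 53, Providence, RI, 2004.

\bibitem{KLM} O.~Klurman, Y.~Lamzouri, and M.~Munsch. $L_q$ norms and Mahler measure of Fekete polynomials. arXiv:2306.07156, 2023.

\bibitem{Mont} H.~L. Montgomery. An exponential polynomial formed with the Legendre symbol. {\em Acta Arith.}, 37:375--380, 1980.

\bibitem{Mos} M.~J. Mossinghoff. Mahler's problem and Turyn polynomials. arXiv:2405.08281, 2024.

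\end{thebibliography}

\end{document}
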